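# Asymptotics of the confluent hypergeometric process with a varying external potential: the full transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K_s^{(\alpha,\beta)}$ be the operator on $L^2(-s,s)$ with the confluent hypergeometric kernel. We obtain the asymptotics of $\det(I-\gamma\mathcal K_s^{(\alpha,\beta)})$ as $s\to+\infty$, including the constant factor, with a relative error $O(1/s)$ that is uniform over the whole range $-\infty<\gamma\le1$. With the same accuracy we find the probability of exactly $n$ particles and the $n$-th eigenvalue, for all $n$ with $|n-2s/\pi|\ge\varepsilon s$. The proof combines the Deift–Zhou method with a period identity that yields the constant term from leading-order parametrices.

## 1. Introduction

Consider a determinantal point process on $\mathbb R$. Let $\mathcal K_s$ be the operator on $L^2(-s,s)$ given by its correlation kernel, and let $p_n(s)$ be the probability that $(-s,s)$ contains exactly $n$ particles. The generating function
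$$D(s,\nu):=\det(I-\gamma\mathcal K_s)=\sum_{n\ge0}p_n(s)e^{-n\nu},\qquad \gamma=1-e^{-\nu},\tag{1.1}$$
describes the process in an external potential of height $\nu$ on $(-s,s)$. For $0\le\gamma\le1$ it is also the gap probability of the thinned process.

For the sine kernel, $\ln D$ has order $s$ when $\nu$ is fixed and order $s^2$ when $\nu=\infty$. Dyson [17] predicted that a theta function connects the two regimes. Bothner, Deift, Its and Krasovsky [8, 9, 10] proved such a formula for $0<\nu\le(2-\delta)s$, with error $O(s^{-1/4}\ln s)$ and with one bounded term left as an integral. They also treated $\nu\ge2s-O(\ln s)$. Negative $\nu$ of size $O(\ln s)$ is considered in [2], and related transitions in [7, 21]. A further preprint by the authors of [8] is mentioned in [21]. We have not seen it, and we claim no priority for the sine case.

Our subject is the confluent hypergeometric kernel [6, 15], which describes a Fisher–Hartwig singularity in the bulk. Fix $\alpha>-\frac12$ and $\beta=ib$ with $b\in\mathbb R$. With Kummer's function $\phi$, put
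$$w(x)=|x|^{2\alpha}e^{\pi b\operatorname{sgn}x},\qquad E(x)=2^\alpha\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+2\alpha)}e^{-ix}\phi(1+\alpha+\beta,1+2\alpha,2ix),$$
$$K^{(\alpha,\beta)}(x,y)=\frac{\sqrt{w(x)w(y)}}{2\pi i}\,\frac{E(x)\overline{E(y)}-E(y)\overline{E(x)}}{x-y}.\tag{1.2}$$
From now on $D$ and $p_n$ refer to this kernel. The eigenvalues of $\mathcal K_s$ are $1>\lambda_0\ge\lambda_1\ge\dots>0$.

For $\gamma=1$, Deift, Krasovsky and Vasilevska [15] proved that $p_0=\mathcal P_0\,(1+O(1/s))$, where
$$\mathcal P_0(s)=c_0\,s^{-\frac14-\alpha^2+\beta^2}e^{-\frac{s^2}2+2\alpha s},\qquad c_0=\frac{\sqrt\pi\,G^2(\frac12)G(1+2\alpha)}{2^{2\alpha^2}G(1+\alpha+\beta)G(1+\alpha-\beta)},\tag{1.3}$$
and $G$ is the Barnes function. For $\nu$ in compact subsets of $[0,\infty)$, Dai and Zhai [13] proved
$$D=\mathcal G(v)(4s)^{2v^2}e^{-4vs+\alpha\nu}\,(1+O(1/s)),\qquad v=\frac{\nu}{2\pi},\quad \mathcal G(v)=G^2(1+iv)G^2(1-iv).\tag{1.4}$$
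The closest work to ours is by Dai, Yao and Zhai [12]. For fixed $\chi$ and $\nu\ge2s-(\chi+\alpha)\ln(4s)$, their main theorem states that
$$D=\mathcal P_0\prod_{j=0}^{p-1}(1+\hat\mu_je^{-\nu})\,\bigl(1+O(s^{-1/2}\ln s)\bigr),\qquad \hat\mu_j=\frac{h_j}{2\pi}(4s)^{-j-\alpha-\frac12}e^{2s},\tag{1.5}$$
with $p=\max(1,\lfloor\chi+\frac32\rfloor)$ and $h_j$ defined below. They deduce that, for fixed $j$,
$$\mu_j:=\frac{\lambda_j}{1-\lambda_j}=\hat\mu_j\,(1+o(1)).\tag{1.6}$$
Several intervals with fixed thinning parameters are studied in [23, 24].

The range between (1.4) and (1.5) is left open in [12]. We cover all of it, add all negative $\nu$, and reduce the error to $O(1/s)$. Formulas (1.3), (1.4) and (1.6) serve to fix constants of integration.

Section 2 contains the results. Section 3 introduces a Riemann–Hilbert (RH) problem, which is analyzed in Section 4 for $|\nu|\ge cs$ and in Section 5 for small $|\nu|/s$. The proofs are completed in Section 6.

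**Notations.**

- $\pi_n(x)=x^n-\ell_nx^{n-1}+\cdots$ are the monic orthogonal polynomials for $w(x)e^{-x^2}$ on $\mathbb R$, and $h_n=\int\pi_n^2we^{-x^2}dx$. Our $h_n$ is $h_ne^{\pi i\beta}$ in [12].
- $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\theta(x|\tau)=\sum_{j\in\mathbb Z}e^{\pi i\tau j^2+2\pi ijx}$.
- Powers are principal unless stated otherwise. Implied constants depend only on $\alpha,\beta$ and on the fixed numbers $\varepsilon,\delta$.

## 2. Statement of results

For $a>0$ let $a_-=\min(a,1)$, $a_+=\max(a,1)$ and $r(x)=|(x^2-a^2)(1-x^2)|^{1/2}$. Define
$$\mathbf K=\int_0^{a_-}\frac{dx}{r},\quad \mathbf K'=\int_{a_-}^{a_+}\frac{dx}{r},\quad V=\frac2\pi\int_0^{a_-}\frac{a^2-x^2}{r}dx,\quad \kappa=2\int_{a_-}^{a_+}\frac{x^2-a^2}{r}dx .$$
Differentiation and Legendre's relation give
$$\frac{dV}{da}=\frac{2a\mathbf K}{\pi},\qquad \frac{d\kappa}{da}=-2a\mathbf K',\qquad \mathbf K'V+\frac{\mathbf K\kappa}{\pi}=1.\tag{2.1}$$
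As $a$ runs over $(0,\infty)$, $V$ increases from $0$ to $\infty$ and $\kappa$ decreases from $2$ to $-\infty$. At $a=1$ we have $V=2/\pi$ and $\kappa=0$. The function
$$A(a)=\Bigl(\frac{2\kappa}{\pi(1-a^2)}\Bigr)^{1/3}\Bigl(\frac{\pi}{2\mathbf K'}\Bigr)^{1/2}a^{\alpha^2-\frac16}\Bigl(\frac{2a}{1+a}\Bigr)^{2b^2}$$
tends to $1$ as $a\to1$.

For $m>0$ with $m\neq 2s/\pi$, determine $a$ from $sV(a)=m$ and set
$$\mathcal P(s,m)=\frac{a^{\alpha^2-\frac16}}{(s|1-a^2|)^{1/3}}\Bigl(\frac{\pi}{2\mathbf K}\Bigr)^{1/2}\Bigl(\frac{2a}{1+a}\Bigr)^{2b^2}e^{F},\qquad F=\frac{s^2}{2}(a^2-1+V\kappa).\tag{2.2}$$
For $n\ge1$ put $m=n+\alpha$, $b_n=\ell_n/\sqrt{2m}$ and
$$\mathcal P_n(s)=c_n\,e^{-2b(b_n-b)a}\,\mathcal P(s,m),$$
$$c_n=c_0\,2^{\alpha^2}\Bigl(\frac2m\Bigr)^{m^2/2}e^{3m^2/4}(2m)^{\frac1{12}-\frac{\alpha^2}2}(8m)^{-b^2}\prod_{j=0}^{n-1}\frac{h_j}{2\pi}.\tag{2.3}$$

**Theorem 2.1.** *Let $\alpha>-\frac12$ and $\beta\in i\mathbb R$.*

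*(i) For $-\infty<\nu<2s$, define $a$ by $s\kappa(a)=\nu$, and put $M=sV(a)$ and $v=\nu/2\pi$. If $s$ and $M$ are sufficiently large, then*
$$D(s,\nu)=\mathcal D(s,\nu)\bigl(1+O(s^{-1}+M^{-1})\bigr),$$
$$\mathcal D(s,\nu)=\mathcal G(v)\,|v|^{2v^2}e^{-3v^2+\alpha\nu}\,e^{\frac{s^2}2(a^2-1-V\kappa)}\,A(a)\;\theta\Bigl(M-\alpha\,\Big|\,\frac{2i\mathbf K}{\mathbf K'}\Bigr),\tag{2.4}$$
*where $\mathcal D(s,0)=1$. In particular, the error is $O(1/s)$ uniformly for $-\infty<\nu\le(2-\delta)s$.*

*(ii) Uniformly for $s\le\nu\le+\infty$, as $s\to+\infty$,*
$$D(s,\nu)=\bigl(1+O(1/s)\bigr)\sum_{0\le n\le s/2}\mathcal P_n(s)e^{-n\nu}.\tag{2.5}$$

The two parts overlap and together give the error $O(1/s)$ for every $\gamma\le1$. The individual terms of (2.5) are also asymptotically correct.

**Theorem 2.2.** *For each $\varepsilon>0$, uniformly for integers $n\ge0$ with $|n-2s/\pi|\ge\varepsilon s$,*
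$$p_n(s)=\mathcal P_n(s)\,(1+O(1/s)),\qquad s\to+\infty.$$
*Moreover $b_n=b+O(1/n)$ and $c_n=c_\infty(1+O(1/n))$, where $c_\infty=2^{1/6}e^{4\zeta'(-1)}$.*

For the sine process, the exponent $F$ goes back to [17], and the corresponding large deviation principle is proved in [18].

**Remark 2.3.** For $\beta=0$, which is the type-I Bessel kernel, $b_n=0$, $h_{2j}=j!\,\Gamma(j+\alpha+\frac12)$ and $h_{2j+1}=j!\,\Gamma(j+\alpha+\frac32)$. For the sine kernel, $\alpha=\beta=0$, comparison of (2.4) with [8, 9] shows that the integral term left there tends to $\ln A(a)$ at fixed $a$. It is conjectured in [9] that this limit vanishes. In fact $\ln A=(1-a^2)^3/3072+\cdots$ near $a=1$, and $A\to\infty$ as $a\to0$.

We show in Section 6 that, for fixed $n$,
$$\mathcal P_n=\mathcal P_0\,\hat\mu_0\cdots\hat\mu_{n-1}\bigl(1-2b\ell_ns^{-1/2}+O(1/s)\bigr),\qquad \ell_0=0.\tag{2.6}$$
This gives a sharp form of (1.5).

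**Corollary 2.4.** *For fixed $\chi$, in the region of (1.5),*
$$D=\mathcal P_0\,\bigl(1+O(1/s)\bigr)\sum_{n=0}^{p}\bigl(1-2b\ell_ns^{-1/2}\bigr)\hat\mu_0\cdots\hat\mu_{n-1}e^{-n\nu}.$$
*Hence the error in (1.5) is $O(s^{-1/2})$, and it is $O(1/s)$ if $\beta=0$. If $\beta\ne0$ and $\chi\ge\frac12$, the order $s^{-1/2}$ is attained.*

### Application

The eigenvalue asymptotics (1.6) extend to indices that grow with $s$.

**Corollary 2.5.** *Uniformly for $n\ge0$ with $|n-2s/\pi|\ge\varepsilon s$,*
$$\frac{\lambda_n}{1-\lambda_n}=\frac{\mathcal P_{n+1}(s)}{\mathcal P_n(s)}\,(1+O(1/s)).$$

Theorem 2.2 and Corollary 2.5 leave out the window around $n=2s/\pi$. Theorem 2.1 has no such restriction.

## 3. Model RH problem

Let $\mathbf E(\zeta)=(\overline{E(\bar\zeta)},E(\zeta))^T$ and $\omega=\Gamma(1+\alpha+\beta)/\Gamma(1+\alpha-\beta)$. By Kummer's transformation and a contiguous relation [22, Ch. 13], $\zeta^\alpha\mathbf E$ solves
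$$\mathbf v'=\left[-i\sigma_3+\frac1\zeta\begin{pmatrix}-\beta&(\alpha+\beta)\omega^{-1}\\(\alpha-\beta)\omega&\beta\end{pmatrix}\right]\mathbf v.\tag{3.1}$$
The exponents at $0$ are $\pm\alpha$. Let $\mathbf v_\pm$ be the solutions in $\pm\operatorname{Im}\zeta>0$ with
$$\mathbf v_+\sim e^{i\zeta}(-2i\zeta)^\beta(0,1)^T,\qquad \mathbf v_-\sim e^{-i\zeta}(2i\zeta)^{-\beta}(1,0)^T,\qquad \zeta\to\infty.$$
Since $E(x)\sim e^{ix}(2ix)^\beta(ix)^{-\alpha}$ as $x\to\pm\infty$, we have $w\mathbf E=(-ix)^\alpha\mathbf v_++(ix)^\alpha\mathbf v_-$ on $\mathbb R\setminus\{0\}$. Therefore
$$\Phi_{\alpha,\beta}(\zeta)=\bigl(\mathbf E,\ \pm(\mp i\zeta)^\alpha\mathbf v_\pm\bigr),\qquad \pm\operatorname{Im}\zeta>0,$$
has determinant $1$ and jump $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $\mathbb R$.

Let $w_\nu=e^{-\nu}w$ on $(-1,1)$ and $w_\nu=w$ elsewhere. We continue $w$ and $w_\nu$ analytically to the four regions cut out by the lines $\operatorname{Re}z=0,\pm1$.

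**RH problem 3.1.**

(a) $Y$ is analytic in $\mathbb C\setminus\mathbb R$, and $\det Y=1$.

(b) $Y_+=Y_-\left(\begin{smallmatrix}1&w_\nu\\0&1\end{smallmatrix}\right)$ on $\mathbb R\setminus\{0,\pm1\}$.

(c) Near $0$ and $\pm1$, $Y=\hat Y\left(\begin{smallmatrix}1&\mathcal C\\0&1\end{smallmatrix}\right)$ with $\hat Y$ analytic and $\mathcal C(z)=\frac1{2\pi i}\int_{-2}^2\frac{w_\nu(x)}{x-z}dx$.

(d) $Y=(I+O(1/z))Y_0$ as $z\to\infty$, where $Y_0(z)=\Phi_{\alpha,\beta}(sz)s^{\alpha\sigma_3}$.

A matrix $Y_U$ satisfying (a)–(c) in a disk $U$ is called a *local solution*. For any such matrix, $YY_U^{-1}$ is analytic in $U$.

**Proposition 3.2.** *For $|\operatorname{Im}\nu|<\pi$ the problem is solvable. Put*
$$L=\frac{w}{2\pi i}(Y^{-1}Y')_{21},\qquad \Psi=Yz^{\alpha\sigma_3},\qquad Q=-\det(\Psi^{-1}\Psi').$$
*Then $Q$ is rational, and*
$$\partial_\nu\ln D=-e^{-\nu}\int_{-1}^1L\,dx,\qquad \frac{Q(z)+Q(-z)}2=-s^2+\frac{\alpha^2}{z^2}+\frac{s\,\partial_s\ln D}{z^2-1}.\tag{3.2}$$

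*Proof.* After rescaling to $(-1,1)$, the kernel (1.2) becomes
$$\frac{\sqrt{w(x)w(y)}}{2\pi i(x-y)}\bigl(Y_0^{-1}(y)Y_0(x)\bigr)_{21}.$$
We have $D\neq0$ because $0<\lambda_j<1$. The theory of integrable operators [14] then provides $Z=I+O(1/z)$ with jump $Y_0\left(\begin{smallmatrix}1&-\gamma w\\0&1\end{smallmatrix}\right)Y_0^{-1}$ on $(-1,1)$. Here $Z-I$ is the Cauchy transform of $w$ times an entire matrix. The product $Y=ZY_0$ has an entire first column and solves the problem. The kernel of $\mathcal K_s(I-\gamma\mathcal K_s)^{-1}$ is obtained by replacing $Y_0$ with $Y$ above. This gives the first identity, and also $s\partial_s\ln D=-\gamma(L(1)+L(-1))$.

The jumps of $\Psi$ are piecewise constant. By (c), (d) and (3.1), $\Psi'\Psi^{-1}$ is therefore rational, has simple poles at $0,\pm1$, and tends to $-is\sigma_3$. Its residue at $0$ has eigenvalues $\pm\alpha$. Near $\pm1$, the singular part of $\mathcal C'$ is $\mp\gamma w(\pm1)/(2\pi i(z\mp1))$ up to logarithms. So $Q$ has a simple pole there, with residue $\mp\gamma L(\pm1)$. Taking the even part of $Q$ proves the second identity. ∎

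## 4. Asymptotic analysis of the model RH problem for $|\nu|\ge cs$

Fix $\varepsilon\in(0,\frac12)$. Let $n\ge1$, $m=n+\alpha$ and $sV(a)=m$, and assume
$$a_-\le(1-\varepsilon)a_+.\tag{4.1}$$
We take
$$\nu=\nu_m+iy,\qquad \nu_m=s\kappa(a),\qquad |y|<\pi,$$
so that $p_n$ is the mean of $De^{n\nu}$ over $y$. Put $N=sa_+$ and $\rho=e^{-\pi\mathbf K'/2\mathbf K}$. Under (4.1),
$$m\asymp saa_-,\qquad \rho\asymp a_-/a_+,\qquad \rho\le1-c,\qquad |\nu_m|\ge cN.$$

For small $a$ we must keep track of how errors depend on $y$. We write $\tilde O$ for any quantity of the form
$$F_+e^{iy}+F_-e^{-iy}+O(1/N),\qquad F_\pm=O(1/(sa))\ \text{independent of }y.$$
Its mean over $y$ is $O(1/N)$. Also $\tilde O\cdot\tilde O=O(1/N)$ and $\tilde O\cdot O(a_-)=O(1/N)$. The class is thus preserved under multiplication by bounded quantities that are independent of $y$ up to $O(a_-)$. For $a>1$ it is simply $O(1/N)$.

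### 4.1. Normalization

We call $[-a_-,a_-]$ the inner band, the half-lines $|x|\ge a_+$ the outer bands, and the two remaining intervals the gaps. Let $\Omega$ be the complement of the bands. Let $\mathcal R(z)=\sqrt{(z^2-a^2)(1-z^2)}$ be analytic in $\Omega$ and positive on the right gap. It is odd. On $\Omega$ cut along the left gap, define
$$g(z)=s\int_{a_+}^z\frac{a^2-x^2}{\mathcal R(x)}dx,\qquad u(z)=\frac{\pi}{2\mathbf K}\int_{a_+}^z\frac{dx}{\mathcal R(x)}.$$
Their periods around the inner band are $2\pi im$ and $2\pi i$. In particular $z^\alpha e^{-g}$ is analytic in $\Omega$. The function $g$ has the following properties.

- $2\operatorname{Re}g$ equals $\nu_m$ on the inner band and $0$ on the outer bands, and it is strictly monotone on each gap.
- $\operatorname{Re}g$ increases with $|\operatorname{Im}z|$, because $g'=\mp is\sqrt{(z^2-a^2)/(z^2-1)}$ for $\pm\operatorname{Im}z>0$.
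- $g=\mp isz+O(1)$ at infinity.

We open lenses on $|\operatorname{Re}z|>a_+$. If $a>1$, we also open fixed lenses around $(-1,0)$ and $(0,1)$. Set
$$S=Y\begin{pmatrix}1&0\\\mp1/w_\nu&1\end{pmatrix}(z^\alpha e^{-g})^{\sigma_3},\qquad\pm\operatorname{Im}z>0,\tag{4.2}$$
where the triangular factor is omitted outside the lenses. Then $S$ is bounded at infinity. Away from $0,\pm1,\pm a$, its jumps on the gaps and on the lens boundaries are exponentially close to $I$. On the opened bands its jump is $\left(\begin{smallmatrix}0&\varpi\\-1/\varpi&0\end{smallmatrix}\right)$, with $\varpi=e^{\pi b\operatorname{sgn}x}$ on the outer bands and $\varpi=e^{\pi b\operatorname{sgn}x-iy}$ on the inner band.

### 4.2. Global parametrix

Let $b_*=b_n$ if $a<1$, and $b_*=b$ if $a>1$. Lemma 4.2 will show that $b_n$ is bounded. We construct $P$ with the band jumps above, except that $b$ is replaced by $b_*$ on the inner band. We use the Szegő kernel formula of Korotkin [19]. Put
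$$\Theta(t)=\sum_{j\in\mathbb Z}\rho^{j^2}t^j,\qquad \mathcal E(x)=2\sinh\frac x2\prod_{j\ge1}\frac{(1-\rho^{2j}e^x)(1-\rho^{2j}e^{-x})}{(1-\rho^{2j})^2},\qquad \mathcal F(x)=\frac{\Theta(e^{x-iy})}{\Theta(e^{-iy})\,\mathcal E(x)}.$$
The triple product formula gives $\Theta(e^{-iy})\ge c$. Moreover $\mathcal F(x+2\pi i)=-\mathcal F(x)$ and $\mathcal F(x+2\ln\rho)=-e^{iy}\mathcal F(x)$. With $u=u(z)$ and $u_0=u(\xi)$, define
$$P_0(z;\xi)=(z-\xi)\sqrt{u'(z)}\sqrt{u'(\xi)}\begin{pmatrix}\mathcal F(u-u_0)&-i\mathcal F(-u-u_0)\\-i\mathcal F(u+u_0)&-\mathcal F(u_0-u)\end{pmatrix}.\tag{4.3}$$

On the outer bands, $u_++u_-=0$ and $(\sqrt{u'})_+=i(\sqrt{u'})_-$. On the inner band, $u_++u_-=2\ln\rho$ and $(\sqrt{u'})_+=-i(\sqrt{u'})_-$. On the left gap both $\mathcal F$ and $\sqrt{u'}$ change sign. So $P_0$ has the required jumps for $b=b_*=0$. It is bounded at infinity, has fourth-root singularities at the band ends, and equals $I$ at $z=\xi$. By Liouville's theorem, $\det P_0=1$ and $P_0(z;\xi)=P_0(\xi;\xi_0)^{-1}P_0(z;\xi_0)$.

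Next let
$$\mathfrak d(z)=\frac{\pi b}2+\int_{a_+}^z\frac{bx^2-b_*a}{x\,\mathcal R(x)}dx.$$
The integrand is even, so $\mathfrak d$ is single-valued in $\Omega$. The integrals of $x/\mathcal R$ and $a/(x\mathcal R)$ over the right gap both equal $\pi/2$. Together with the pole at $0$, this shows that $2\operatorname{Re}\mathfrak d$ equals $\pi b\operatorname{sgn}x$ on the outer bands and $\pi b_*\operatorname{sgn}x$ on the inner band. We may therefore take
$$P(z)=P_0(z;ia_+)\,e^{-\mathfrak d(z)\sigma_3}.$$

The matrix $P$ is uniformly bounded on all contours used below. As $a\to\infty$, this follows because the prefactor in (4.3) is $O(|a/z|^{1/2})$ for $c\le|z|\le a/2$, away from $\pm1$, while the four values of $\mathcal F$ are $O(|z/a|^{1/2})$. For $a<1$, the variable $y$ enters only through ratios of $\Theta$ that are $1+O(\rho)$. So $P$ is independent of $y$ up to $O(a_-)$.

**Lemma 4.1.** *Let a dot denote $t\,d/dt$, and evaluate $\Theta$ at $t=e^{-iy}$. Then*
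$$(P^{-1}P')_{11}=u'\frac{\dot\Theta}{\Theta}-\mathfrak d',\qquad -\det(P^{-1}P')=\mathcal B+\mathfrak d'^2-2\mathfrak d'u'\frac{\dot\Theta}\Theta+u'^2\frac{\ddot\Theta}\Theta .$$
*Here $\mathcal B=\frac16\{u,z\}-\frac1{12}E_2u'^2$, $\{u,z\}$ is the Schwarzian derivative, and $E_2=1-24\sum_{j\ge1}\rho^{2j}/(1-\rho^{2j})^2$.*

*Proof.* Write $B=P^{-1}P'$ and $f(z)=(P^{-1}(\xi)P(z))_{11}$. At $z=\xi$ we have $(\ln f)'=B_{11}$ and $(\ln f)''=B_{11}'+B_{12}B_{21}$. Compute these from (4.3), using $\mathcal E(x)=x+E_2x^3/24+\cdots$ and
$$\frac{(z-\xi)\sqrt{u'(z)u'(\xi)}}{u(z)-u(\xi)}=1+\frac{\{u,\xi\}}{12}(z-\xi)^2+\cdots.$$
This gives the formula for $B_{11}$, and $B_{12}B_{21}=\mathcal B+u'^2(\ddot\Theta/\Theta-\dot\Theta^2/\Theta^2)$. Finally, $-\det B=B_{11}^2+B_{12}B_{21}$. ∎

### 4.3. Local parametrices near $\pm1$ and $\pm a$

In each disk $U$ we choose a local solution whose image $S_U$ under (4.2) has the form $S_U=W_U(I+\Delta_U)$ on $\partial U$. Here $W_U$ has determinant $1$, the jumps of $P$, and at most fourth-root singularities. Then $PW_U^{-1}$ is analytic in $U$, and
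$$P_U:=PW_U^{-1}S_U=P(I+\Delta_U)\quad\text{on }\partial U.$$

At $\pm1$ we use disks of small radius $\delta$. Let $c_>$ and $c_<$ be the larger and the smaller in modulus of $1$ and $e^{-\nu}$. Take the Bessel parametrix of order zero [20] for the weight that equals $(c_>-c_<)w$ on the band and $0$ on the gap. Multiply it on the right by $\left(\begin{smallmatrix}1&\pm c_<w/2\\0&1\end{smallmatrix}\right)$ for $\pm\operatorname{Im}z>0$. The result is a local solution.

For small $\delta$, $\operatorname{Re}g$ varies by at most $|\nu_m|/4$ within distance $2\delta$ of the center. Since $|c_</c_>|=e^{-|\nu_m|}$, the terms containing $c_<$ change the usual matching by $O(e^{-cN})$. Hence $\Delta_U=O(1/N)$.

If $a>1$, we use the Airy parametrices [16] in the disks of radius $\delta a$ at $\pm a$. They also give $\Delta_U=O(1/N)$.

### 4.4. Local parametrix at $0$

If $a>1$, we take $U=\{|z|<\delta\}$ and
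$$Y_U=\Phi_{\alpha,\beta}(\zeta)(\zeta/z)^{\alpha\sigma_3}e^{\nu\sigma_3/2},\qquad \zeta=s\int_0^z\sqrt{\frac{a^2-x^2}{1-x^2}}\,dx.\tag{4.4}$$
We have $g=g_\pm(0)\mp i\zeta$, and $|\zeta|\asymp N$ on $\partial U$. The expansion of $\Phi_{\alpha,\beta}$ at infinity gives $\Delta_U=O(1/N)$.

If $a<1$, we take $U=\{|z|<1-\varepsilon/2\}$, which contains the whole inner band. We use the orthogonal polynomial parametrix of [12], now with unbounded degree; compare [4]. Let $Y_H$ be the Fokas–Its–Kitaev matrix of degree $n$ for the weight $w(x)e^{-2mx^2}$. Its $(1,1)$ entry is $\zeta^n-b_n\zeta^{n-1}+\cdots$. Put
$$g_H=-2m\int_1^\zeta\sqrt{x^2-1}\,dx,\qquad T_H=Y_H\,(\zeta^\alpha e^{-m\zeta^2-g_H})^{\sigma_3},$$
$$W(\zeta;b)=\Bigl(\frac{\zeta-1}{\zeta+1}\Bigr)^{\sigma_2/4}e^{-b\arcsin(1/\zeta)\sigma_3}.$$

**Lemma 4.2.** *We have $b_n=b+O(1/n)$. Uniformly for $n\ge1$ and $\operatorname{dist}(\zeta,[-1,1])\ge c$,*
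$$T_H(\zeta)=T_H(\infty)\Bigl(I+\frac{\Xi_n}{n\zeta}+O\Bigl(\frac1{n\zeta^2}\Bigr)\Bigr)W(\zeta;b_n),\tag{4.5}$$
*where the matrices $\Xi_n$ are bounded and off-diagonal.*

*Proof.* For large $n$ we use the one-cut steepest descent analysis of [11]. Open lenses on $(-1,0)$ and $(0,1)$, and use Airy parametrices at $\pm1$ and the analogue of (4.4) at $0$. Since $g_H$ has mass $n+\alpha$, no Szegő factor is needed for $|x|^{2\alpha}$, and the global parametrix is $W(\zeta;b)$. The error matrix has jumps $I+O(1/n)$ on three circles, and $I+O(e^{-cn|\zeta|^2})$ elsewhere.

Insert $\frac1{x-\zeta}=-\frac1\zeta+\frac{x}{\zeta(x-\zeta)}$ into the Cauchy representation of the error matrix. This gives (4.5) with $b$ in place of $b_n$, and with $\Xi_n$ bounded but not necessarily off-diagonal. For bounded $n$, the same statement is just the expansion of $Y_H$ at infinity.

The diagonal part of the $1/\zeta$ coefficient is $-b_n\sigma_3$ for $T_H(\infty)^{-1}T_H$, and $-b\sigma_3$ for $W(\zeta;b)$. Hence $b_n-b=O(1/n)$, and replacing $b$ by $b_n$ removes the diagonal of $\Xi_n$. ∎

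The local variable is defined by $g_H(\zeta(z))=g(z)-\nu_m/2$. The functions $\nu_m/2-g$ and $-g_H$ are Schwarz–Christoffel maps of the first quadrant. The second has image
$$\{\operatorname{Im}>0\}\cup\{\operatorname{Re}<0,\ \operatorname{Im}>-\pi m/2\},$$
and the first has as image the part of this set where $\operatorname{Re}<\nu_m/2$. By reflection, $\zeta(z)$ is odd, real and univalent in the unit disk, with $\zeta(a)=1$. Koebe's distortion theorem gives $|\zeta(z)-\zeta(z')|\asymp|z-z'|/a$ on $\overline U$. On $\partial U$ we thus have $|\zeta|\asymp1/a$, and Lemma 4.2 applies.

Take $S_U=T_H(\zeta)e^{iy\sigma_3/2}$ and $W_U=T_H(\infty)W(\zeta;b_n)e^{iy\sigma_3/2}$. Since $n\asymp sa^2$ and $W=I+O(a)$ on $\partial U$,
$$\Delta_U=e^{-iy\sigma_3/2}\frac{\Xi_n}{n\zeta}e^{iy\sigma_3/2}+O(1/s)=\tilde O .$$

### 4.5. Ratio RH problem

Let $R=SP_U^{-1}$ in the disks and $R=SP^{-1}$ elsewhere. Its jumps are $I+\tilde O$ on the circles. On the other contours they are $I+O(e^{-cN})$, with exponential decay at infinity. In the variable $z/a_+$ these bounds hold in $L^1\cap L^\infty$. The contours consist of a bounded number of lines and circular arcs, so the Cauchy operators are uniformly bounded.

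Since $R$ is bounded at infinity, it is a constant left multiple of the normalized small-norm solution. Below we use only logarithmic derivatives, so we may take this constant to be $I$. On the counterclockwise circle $\Gamma=\{|z|=(1-\varepsilon/4)a_+\}$ we obtain
$$a_+S^{-1}S'=a_+P^{-1}P'+\tilde O.\tag{4.6}$$

**Lemma 4.3.** *We have*
$$\frac1{2\pi i}\oint_\Gamma(S^{-1}S')_{11}dz=-\partial_\nu\ln D-n+O(e^{-cN}),\tag{4.7}$$
$$D(s,\nu)e^{n\nu}/p_n(s)=\Theta(e^{-iy})+\tilde O.\tag{4.8}$$

*Proof.* On $\Gamma$, $(Y^{-1}Y')_{11}=(S^{-1}S')_{11}+g'-\alpha/z$, and the last two terms contribute $m-\alpha=n$. The additive jump of $(Y^{-1}Y')_{11}$ on $\mathbb R$ is $-2\pi i(w_\nu/w)L$. Collapse $\Gamma$ onto its real diameter and use (3.2). To prove (4.7), it remains to bound $(w_\nu/w)L$ between $\Gamma$ and $\pm1$.

Outside the disks, this function is $(S^{-1}S')_{21}/2\pi i$ times the exponentially small entry of the jump on the gap. In the disks at $\pm1$, it is $c_<w/2\pi i$ times the Wronskian of the first column of $Y$. That column is entire, and it is $O(|c_>|^{-1/2}e^{|\nu_m|/4})$ on $|z\mp1|=2\delta$. By Cauchy's estimate the function is $O(e^{-|\nu_m|/2})$ there. This proves (4.7).

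By (4.6), (4.7) and Lemma 4.1, $-\partial_\nu\ln(De^{n\nu})=\dot\Theta/\Theta+\tilde O$. Integration in $y$ gives $De^{n\nu}=C\,(\Theta+\tilde O)$ with $C$ independent of $y$. Taking the mean gives $p_n=C(1+O(1/N))$. ∎

## 5. Asymptotic analysis of the model RH problem for small $|\nu|/s$

Let $\nu$ be real, $v=\nu/2\pi$ and $k=v/s$, with $|k|\le k_1$ for a small fixed $k_1$. Here we establish only the form of the expansion. Its coefficients are identified in Section 6.

### 5.1. Normalization

For $\pm\operatorname{Im}z>0$ put
$$\Lambda_\pm=e^{\mp isz}(\mp2isz)^{\mp\beta}(\mp iz)^{-\alpha}\Bigl(\frac{z-1}{z+1}\Bigr)^{\mp iv}.$$
Then $\Lambda_+\Lambda_-=1/w_\nu$ on $\mathbb R$. Define
$$X=\begin{cases}Y\left(\begin{smallmatrix}1&0\\-1/w_\nu&1\end{smallmatrix}\right)\Lambda_+^{-\sigma_3},&\operatorname{Im}z>0,\\[2pt] Y\left(\begin{smallmatrix}1&0\\1/w_\nu&1\end{smallmatrix}\right)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\Lambda_-^{\sigma_3},&\operatorname{Im}z<0.\end{cases}\tag{5.1}$$
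The matrix $X$ tends to $I$ at infinity and jumps only on the lines $\operatorname{Re}z=0,\pm1$. Outside the disks $U_0,U_{\pm1}$ of radius $\frac14$ about $0,\pm1$, these jumps are $I+O(e^{C|\nu|-2s|\operatorname{Im}z|})$.

With $s=1$ and $\nu=0$, the same transformation takes $\Phi_{\alpha,\beta}$ to
$$X_{\alpha,\beta}(\zeta)=\bigl(e^{i\zeta}(2i\zeta)^\beta\mathbf v_-,\ e^{-i\zeta}(-2i\zeta)^{-\beta}\mathbf v_+\bigr).$$
We continue this matrix from $\mathbb R_\pm$ to the sectors $|\arg(\pm\zeta)|\le5\pi/8$. For fixed $\alpha,\beta$ it has the same expansion $I+X_1/\zeta+O(\zeta^{-2})$ in both. We also need a version with a large parameter, which is proved in Appendix A.

**Lemma 5.1.** *Let $t=v/\zeta$ and $\omega^{1/2}=e^{i\arg\Gamma(1+iv)}$. For small $|t|$ and large $|\zeta|$, uniformly in real $v$ and in both sectors,*
$$X_{0,iv}(\zeta)=\omega^{-\sigma_3/2}\,\mathsf M\,\omega^{\sigma_3/2}e^{-i\zeta H(t)\sigma_3},\qquad \mathsf M=\mathsf M_0(t)+\frac{\mathsf M_1(t)}\zeta+O(\zeta^{-2}).$$
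*Here $\mathsf M_0,\mathsf M_1,H$ are fixed functions, analytic at $0$, with $\mathsf M_0(0)=I$ and $H(t)=O(t^2)$.*

### 5.2. Local parametrices

We seek a constant $\mathfrak c$, a function $\psi$ analytic in $|z-1|<\frac13$ with $\psi(1)=0$, and a function $\mathfrak g_1$ analytic in $|z-1|>\frac15$ with $\mathfrak g_1(\infty)=0$. On the common annulus they should satisfy
$$\psi+\psi H(k/\psi)+k\ln\frac{(z+1)\psi}{z-1}+\mathfrak c=z+\mathfrak g(z),\qquad \mathfrak g(z)=\mathfrak g_1(z)-\mathfrak g_1(-z).\tag{5.2}$$
At $k=0$ a solution is $\psi=z-1$, $\mathfrak c=1$, $\mathfrak g_1=0$. Consider (5.2) in the Banach algebra of absolutely convergent Laurent series on the closed annulus. Its linearization at this solution is invertible: the negative powers determine $\delta\mathfrak g_1$, and the remaining powers then determine $\delta\mathfrak c$ and $\delta\psi$. The implicit function theorem gives a solution that is analytic in $k$ near $0$ and real for real $k$.

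Put $\psi_0=z+k\ln\frac{1-z}{1+z}+\mathfrak g$. We use the local solutions
$$\Phi_{0,\pm iv}\bigl(\pm s\psi(\pm z)\bigr)(we^{-\nu/2})^{-\sigma_3/2}\ \text{ in }U_{\pm1},\qquad \Phi_{\alpha,\beta}(s\psi_0)(s\psi_0/z)^{\alpha\sigma_3}e^{\nu\sigma_3/2}\ \text{ in }U_0 .$$
Under (5.1) they become $X_{0,\pm iv}\,d_{\pm1}^{\sigma_3}$ and $X_{\alpha,\beta}\,d_0^{\sigma_3}$, where
$$d_1=i^{-\alpha}e^{is(z-\psi)}(2sz)^\beta\Bigl(\frac{2s(z+1)\psi}{z-1}\Bigr)^{-iv},\qquad d_{-1}(-z)=\frac{(2sz)^{2\beta}}{d_1(z)},\qquad d_0=e^{-is\mathfrak g}\Bigl(\frac z{\psi_0}\Bigr)^\beta .$$
Equation (5.2) says exactly that $e^{-is\psi H(k/\psi)}d_1e^{is\mathfrak g}\omega^{1/2}=e^{i\varphi}(2sz)^\beta$, with the real phase
$$\varphi=s\,\mathfrak c(k)-v\ln(2s)+\arg\Gamma(1+iv)-\frac{\pi\alpha}2.\tag{5.3}$$

### 5.3. Ratio RH problem

Outside the disks let $R=(2s)^{\beta\sigma_3}Xe^{is\mathfrak g\sigma_3}(2s)^{-\beta\sigma_3}$. Inside each disk, divide $(2s)^{\beta\sigma_3}X$ by the transformed local solution and by an analytic diagonal factor. With a suitable choice of these factors, the jumps on the three circles are
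$$J_{\pm1}=\mathsf D_{\pm}^{-1}\,\mathsf M\,\mathsf D_{\pm},\qquad J_0=\mathsf D_0^{-1}X_{\alpha,\beta}(s\psi_0)\mathsf D_0,$$
$$\mathsf D_\pm=\bigl(e^{\pm i\varphi}(\pm z)^\beta\bigr)^{\sigma_3},\qquad \mathsf D_0=\Bigl(\frac{z}{2s\psi_0}\Bigr)^{\beta\sigma_3}.$$
Here $\mathsf M$ is evaluated at $t=k/\psi(\pm z)$ and $\zeta=\pm s\psi(\pm z)$. These jumps are $I+O(|k|+1/s)$, and the others are exponentially close to $I$.

Write $R=I+R_1/z+\cdots$ and $\mathfrak g=\mathfrak g_\infty(k)/z+\cdots$. Comparing coefficients of $z^{-2}$ in (3.2) gives
$$\partial_s\ln D=-4v+2s\,\mathfrak g_\infty(k)+2i(R_1)_{11}+\frac{\beta^2-\alpha^2}{s}.$$
For small $k_1$ the Neumann series for $R$ converges. Expanding it in $1/s$ yields
$$\partial_s\ln D=sA_0(k)+A_1(k,\varphi)+\frac{A_2(k,\varphi)+s^{2\beta}A_+(k,\varphi)+s^{-2\beta}A_-(k,\varphi)}s+O(s^{-2}).\tag{5.4}$$
All coefficients are analytic in $k$, and smooth and $\pi$-periodic in $\varphi$. Also $A_1(0,\varphi)=0$.

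The terms $A_\pm$ are linear in the off-diagonal entries of $J_0$. The shift $\varphi\mapsto\varphi+\pi/2$ conjugates $J_{\pm1}$ by $\sigma_3$. For $(R_1)_{11}$, this has the same effect as conjugating $J_0$ by $\sigma_3$. Hence $A_\pm$ change sign under the shift, and so they have mean zero in $\varphi$.

**Proposition 5.2.** *There are analytic functions $f_0,f_1,f_2$ with $f_2(0)=0$, and a smooth function $B(k,\varphi)$, periodic with mean zero in $\varphi$, such that uniformly for $0<|k|\le k_1$,*
$$\ln D=\ln\mathcal G(v)+\alpha\nu+2v^2\ln(4s)+s^2f_0(k)+sf_1(k)+f_2(k)+B(k,\varphi_\infty)+O(1/s).\tag{5.5}$$
*Here $\varphi_\infty=s\,(\mathfrak c(k)+k\ln|k/2|-k)+\frac\pi4\operatorname{sgn}k-\frac{\pi\alpha}2$.*

*Proof.* We integrate (5.4) at fixed $v$. The frequency $\partial_s\varphi=\mathfrak c-k\mathfrak c'-k=1+O(k)$ is analytic in $k$. Let a bar denote the mean in $\varphi$. Define $B$, with mean zero, by $(\partial_s\varphi)\,\partial_\varphi B=A_1-\bar A_1$. Then
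$$\frac{dB}{ds}=A_1-\bar A_1-\frac ks\,\partial_kB,\qquad \partial_\varphi B=O(k).$$
The terms of order $1/s$ with mean zero have integrals $O(1/s)$ over $(s,\infty)$, by one integration by parts. Integrate $sA_0+\bar A_1+\bar A_2/s$ term by term in its Taylor series in $k$. We obtain
$$\ln D=s^2f_0+sf_1+f_2+(e_0v^2+e_1v+e_2)\ln s+B(k,\varphi)+C(\nu)+O(1/s),$$
where $f_j$ has no term in $k^{2-j}$. Now let $s\to\infty$ at fixed $\nu\ge0$ and compare with (1.4). This gives $f_0=-4k+O(k^3)$, $f_1=O(k^2)$, $(e_0,e_1,e_2)=(2,0,0)$ and
$$C(\nu)=\ln\mathcal G(v)+\alpha\nu+2v^2\ln4.$$

To obtain the same value for $\nu<0$, we extend (1.4). The function
$$\mathfrak h_s(\nu)=\ln D+4vs-2v^2\ln(4s)-\alpha\nu-\ln\mathcal G(v)$$
is analytic in $|\operatorname{Im}\nu|<\pi$ and is $O(1/s)$ on $[1,2]$. Put
$$l_\nu(\lambda)=\ln(1-\lambda+\lambda e^{-\nu})-\nu\ln(1-\lambda+\lambda e^{-1}).$$
For $\nu$ in compact subsets of the strip, $|l_\nu(\lambda)|\le C\lambda(1-\lambda)\le C'l_2(\lambda)$ on $[0,1]$. By (1.4), $\sum_jl_2(\lambda_j)=\ln D(s,2)-2\ln D(s,1)=O(\ln s)$. Hence $\mathfrak h_s=O(\ln s)$ on compact sets. The two-constants theorem now gives $\mathfrak h_s\to0$ throughout the strip, which determines $C(\nu)$ for $\nu<0$.

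Finally, Stirling's formula gives $\varphi-\varphi_\infty=O(1/(1+|v|))$. Replacing $\varphi$ by $\varphi_\infty$ in $B$ therefore costs $O(|k|/(1+|v|))=O(1/s)$. ∎

## 6. Proof of the main results

### 6.1. Preliminary lemmas

The next lemma is the main step. Identity (6.1) in its proof is an RH form of the loop equation at fixed filling fraction; compare [1].

**Lemma 6.1.** *Under (4.1), with derivatives taken at fixed $n$,*
$$s\,\partial_s\ln p_n=s\,\partial_s\ln\bigl(e^{-2b(b_*-b)a}\mathcal P(s,m)\bigr)+O(1/N).$$

*Proof.* Write $\langle f\rangle=\frac1{2\pi i}\oint_\Gamma fu'\,dz$, so that $\langle1\rangle=1$. On $\Gamma$ we have $\Psi=Se^{g\sigma_3}$, and hence
$$Q-g'^2=2g'(S^{-1}S')_{11}-\det(S^{-1}S').$$
Multiply by $1/g'=\frac{2\mathbf K}{\pi s}(z^2-1)u'$ and integrate over $\Gamma$. Since $g'$ is odd, only the even part of $Q$ contributes. By (3.2) and (4.7),
$$s\,\partial_s\ln D=s^2(a^2-1)+\alpha^2\langle z^{-2}-1\rangle+\langle(1-z^2)\det(S^{-1}S')\rangle-\frac{\pi s}{\mathbf K}(\partial_\nu\ln D+n)+O(e^{-cN}).\tag{6.1}$$

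Multiply by $De^{n\nu}/p_n$ and take the mean over $y$. By (1.1), the left side becomes $s\partial_s\ln p_n$, and the term with $\partial_\nu\ln D+n$ has mean exactly zero. In the determinant term use (4.6), (4.8) and Lemma 4.1. The means of $\Theta,\dot\Theta,\ddot\Theta$ are $1,0,0$, so
$$s\,\partial_s\ln p_n=s^2(a^2-1)+\alpha^2\langle z^{-2}-1\rangle-\langle(1-z^2)(\mathcal B+\mathfrak d'^2)\rangle+O(1/N).\tag{6.2}$$

To evaluate the averages, let $\mathsf e=\langle a^2-z^2\rangle=\pi V/2\mathbf K$ and $q=z^2-a^2$. Integrating the derivatives of $\mathcal R/z$, $z\mathcal R/q$, $z\mathcal R/(1-z^2)$ and $z\mathcal R/q^2$ over $\Gamma$ gives
$$\langle z^{-2}\rangle=1-\frac{\mathsf e}{a^2},\qquad \langle q^{-1}\rangle=\frac{\mathsf e}{a^2(1-a^2)},\qquad \Bigl\langle\frac1{1-z^2}\Bigr\rangle=1+\frac{\mathsf e}{1-a^2},$$
$$3a^2(1-a^2)\langle q^{-2}\rangle=1-2(1-2a^2)\langle q^{-1}\rangle.$$
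From (2.1), and from $\partial_a\ln\mathbf K=a\langle q^{-1}\rangle$, we get
$$s\,\partial_sa=-\frac{\mathsf e}a,\qquad s\,\partial_s\ln\mathbf K=-\frac{\mathsf e^2}{a^2(1-a^2)},\qquad \partial_mF=\nu_m,\qquad s\,\partial_sF=s^2(a^2-1).\tag{6.3}$$
The first two terms of (6.2) thus equal $s\partial_s(F+\alpha^2\ln a)$.

For the term with $\mathcal B$, a direct computation gives
$$(1-z^2)\{u,z\}=\frac{3a^2(1-a^2)}{2q^2}+\frac{1-2a^2}{2q}+\frac3{2(1-z^2)}.$$
Let $K,E$ be the complete elliptic integrals of modulus $a_-/a_+$. The classical formula $E_2=(2K/\pi)^2(6E/K-5+a_-^2/a_+^2)$ [3, Ch. 5] becomes $E_2=(2\mathbf K/\pi)^2(6\mathsf e+1-5a^2)$. Therefore
$$\langle(1-z^2)\mathcal B\rangle=\frac13-\frac{\mathsf e}{6a^2}+\frac{2\mathsf e}{3(1-a^2)}-\frac{\mathsf e^2}{2a^2(1-a^2)}=s\,\partial_s\ln\bigl((s|1-a^2|)^{1/3}a^{1/6}\mathbf K^{1/2}\bigr).$$

Finally, $(1-z^2)\mathfrak d'^2=b^2-b_*^2z^{-2}+(ba-b_*)^2q^{-1}$. For $b_*=b$ its average is
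$$\frac{2b^2\mathsf e}{a^2(1+a)}=-2b^2\,s\,\partial_s\ln\frac{2a}{1+a}.$$
For $a<1$ we have $b_*-b=O(1/n)$ and $\mathsf e=a^2/2+O(a^4)$. The average then has the additional term
$$-b(b_*-b)a+O(a^2/n)=s\,\partial_s\bigl(2b(b_*-b)a\bigr)+O(1/s).$$
Substitution into (6.2) proves the lemma. ∎

By (2.1), $m\partial_m=(\mathsf e/a)\partial_a$, and $\mathsf e\asymp a^2$ under (4.1). Hence, uniformly under (4.1),
$$\partial_m\ln\mathcal P=\nu_m+O(1/m),\qquad \partial_m\nu_m=2\ln\rho,\qquad \partial_m\ln\rho=O(1/m).\tag{6.4}$$

**Lemma 6.2.** *Assume (4.1). If $a<1$, then $p_n=\mathcal P_n(1+O(1/s))$. If $a>1$, then $p_n=c_n^-\mathcal P(s,m)(1+O(1/s))$ for some constants $c_n^-$. With $c_n^+=c_n$,*
$$c_{n+1}^\pm/c_n^\pm=1+O(1/n).\tag{6.5}$$

*Proof.* Fix $n$ and let $s\to\infty$. As $a\to0$, we have $V=\frac{a^2}2+\frac{a^4}{16}+\cdots$ and $\kappa=2-a^2(\ln\frac4a+\frac12)+\cdots$. Hence
$$F=-\frac{s^2}2+2ms-\frac{m^2}2\ln\frac{8s}m-\frac{3m^2}4+O(1/s).$$
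The error contains no logarithm because, by (6.3), $s^{-1}\partial_sF$ is a power series in $m/s$. Substitution into (2.2) and (2.3) gives (2.6).

On the other hand, $p_n/p_0$ is the $n$-th elementary symmetric function of the $\mu_j$. Since $\operatorname{tr}\mathcal K_s=O(s)$, we have $\sum_{j\ge n+1}\mu_j=O(s\mu_{n+1})$. So (1.3) and (1.6) give $p_n\sim\mathcal P_0\hat\mu_0\cdots\hat\mu_{n-1}$, and $p_n/\mathcal P_n\to1$. Integrating Lemma 6.1 from $s$ to $\infty$ proves the claim for $a<1$, uniformly in $n$.

For $a>1$, let $c_n^-$ be the value of $p_n/\mathcal P$ at $a=2$. Integrating Lemma 6.1 from that point produces the error $O((1+\ln a)/n)=O(1/s)$.

Finally take $a=\frac12$ or $a=2$. The coefficient of $e^{-iy}$ in (4.8) gives $p_{n+1}/p_n=\rho e^{\nu_m}(1+O(1/n))$. By (6.4), the same holds for $\mathcal P(s,m+1)/\mathcal P(s,m)$. This proves (6.5). ∎

The function $f(x)=\sum p_nx^n=p_0\prod(1+\mu_jx)$ has only negative zeros. By Newton's inequalities, the sequence $p_n$ is log-concave. We now sum over $n$, which produces a theta function as in [5].

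**Lemma 6.3.** *In the setting of Theorem 2.1(i), assume (4.1) and let $\eta=\min(s,M)$ be large. With $\pm=\operatorname{sgn}\nu$,*
$$D=\frac{c^\pm_{\lfloor M\rfloor}}{c_\infty}\,\mathcal D\,\bigl(1+O(1/\eta)\bigr).$$

*Proof.* For $|m-M|\le\eta^{1/3}$, Lemma 6.2 and (6.4) give
$$p_ne^{-n\nu}=c^\pm_{\lfloor M\rfloor}\mathcal P(s,M)\,e^{(\alpha-M)\nu}\rho^{(m-M)^2}\exp O\Bigl(\frac{1+|m-M|^3}\eta\Bigr),$$
where $\rho$ is evaluated at $M$. Since $\rho\le1-c$, the errors add up to a relative error $O(1/\eta)$. By log-concavity, the other terms have total relative size $O(e^{-c\eta^{2/3}})$. Poisson summation gives
$$\sum_{n\in\mathbb Z}\rho^{(n+\alpha-M)^2}=\sqrt{2\mathbf K/\mathbf K'}\;\theta(M-\alpha\,|\,2i\mathbf K/\mathbf K').$$
Since $|v|\ge cs$, the lemma now follows from the Barnes asymptotics
$$\mathcal G(v)|v|^{2v^2}e^{-3v^2}=e^{4\zeta'(-1)}|v|^{-1/3}\bigl(1+O(1/|v|)\bigr).\qquad∎$$

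### 6.2. Proof of Theorems 2.1 and 2.2

Let $\Delta(s,k)$ be the right side of (5.5), without its error term, minus $\ln\mathcal D$. Then
$$\ln(D/\mathcal D)=\Delta(s,k)+O(1/s)\quad\text{uniformly for }0<|k|\le k_1.\tag{6.6}$$
We claim that $\Delta$ vanishes identically.

Fix $k\neq0$, so that $v=ks$ and $a$ is fixed. The Barnes functions and the terms in $\ln s$ cancel, which leaves
$$\Delta(s,k)=s^2\Delta_2(k)+s\Delta_1(k)+\Delta_0(k)+\Pi_k(s).$$
Here $\Pi_k$ is a difference of two continuous periodic functions with mean zero, and
$$\Delta_0(k)=f_2(k)-\ln A(a)-\int_0^1\ln\theta(x\,|\,2i\mathbf K/\mathbf K')\,dx .$$
As $k\to0$ we have $a\to1$ and $\mathbf K/\mathbf K'\to\infty$, so $\Delta_0(k)\to0$.

For fixed $k$, Lemma 6.3 and (6.6) give
$$\Delta(s,k)=\ln\bigl(c^\pm_{\lfloor M\rfloor}/c_\infty\bigr)+O(1/s).$$
By (6.5), $\Delta(s+h,k)-\Delta(s,k)\to0$ for every $h$. This forces $\Delta_2=0$. The function $h\Delta_1+\Pi_k(s+h)-\Pi_k(s)$ is then almost periodic in $s$ and tends to $0$, so it vanishes identically. Since $\Pi_k$ is bounded with mean zero, it follows that $\Delta_1=0$ and $\Pi_k=0$. Thus
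$$\ln(c_n^\pm/c_\infty)=\Delta_0(k)+O(1/n).$$
The left side depends only on the sign of $k$. So $\Delta_0$ is constant on each side of $0$, and hence it is zero. We have proved that $\Delta\equiv0$ and that $c_n^\pm=c_\infty(1+O(1/n))$.

Theorem 2.1(i) now follows from (6.6) for $|k|\le k_1$, and from Lemma 6.3 for $|k|\ge k_1$. Theorem 2.2 follows from (1.3) and Lemmas 4.2 and 6.2, because $(b_n-b)a=O(1/s)$ when $a>1$.

For Theorem 2.1(ii), note that $\mathbf K,\mathbf K'\ge\pi/2$ when $a<1$. So (2.1) gives $\nu_m\le2s-\pi m$. At $n=\lfloor s/2\rfloor$ this yields $p_{n+1}/p_n\le Ce^{s/2}$. For $\nu\ge s$, log-concavity shows that the terms of (1.1) with $n>s/2$ have relative size $O(e^{-s/2})$. Theorem 2.2 applies to all the other terms. ∎

### 6.3. Proof of the corollaries

*Proof of Corollary 2.4.* By Theorem 2.2 and (2.6), $p_{n+1}e^{-\nu}/p_n=O(s^{\chi-n-1/2})$ for fixed $n$. This is $O(1/s)$ at $n=p$, and log-concavity gives the formula. Without the terms $\ell_n$, the sum agrees with the product in (1.5) up to a factor $1+O(1/s)$.

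Now take $\nu=2s-(\alpha+\frac12)\ln(4s)$. The terms $n=0,1$ have the same order, and the others are smaller by $O(1/s)$. Since $\ell_1=\tanh(\pi b)\Gamma(\alpha+1)/\Gamma(\alpha+\frac12)$, the correction of order $s^{-1/2}$ is nonzero when $b\neq0$. ∎

*Proof of Corollary 2.5.* Put $x_n=\mathcal P_n/\mathcal P_{n+1}$ and $q_j=p_{n+j}x_n^j/\mathcal P_n$. By Theorem 2.2, $q_0$ and $q_1$ are $1+O(1/s)$.

For bounded $n$, (2.6) and log-concavity give $f(-x_nt)/\mathcal P_n=1-t+O(1/s)$ for $\frac12\le t\le2$. So $f$ vanishes at $-x_n(1+O(1/s))$. By (1.6), this zero is $-1/\mu_n$.

Now let $\eta=\min(n,s)$ be large. By (6.4), $x_n=\rho^{-1}e^{-\nu_m+O(1/\eta)}$, and
$$q_j=\rho^{j(j-1)}\exp O\bigl((1+|j|^3)/\eta\bigr),\qquad |j|\le\eta^{1/3}.$$
The other $q_j$ are controlled by log-concavity. All terms with $j\ne0,1$ contain a factor $\rho^2$, and $\rho^2/\eta=O(1/s)$. Hence, for $\frac12\le t\le2$,
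$$\frac{f(-x_nt)}{\mathcal P_n}=\sum_{j\in\mathbb Z}\rho^{j(j-1)}(-t)^j+O(1/s).$$
By the triple product formula, the series vanishes at $t=1$ with derivative $-\prod_{j\ge1}(1-\rho^{2j})^3\le-c$. So $f$ has a zero at $-x_n(1+O(1/s))$.

This zero lies between the circles $|x|=e^{-\nu_m}$ and $|x|=e^{-\nu_{m+1}}$. By (4.8), the bound $\Theta(e^{-iy})\ge c$ and the argument principle, these circles enclose exactly $n$ and $n+1$ zeros of $f$. The zero is therefore $-1/\mu_n$. ∎

## Appendix A. Confluent hypergeometric parametrix with a large parameter

We prove Lemma 5.1. For $\alpha=0$ and $\beta=iv$, substitute $\mathbf v=\omega^{-\sigma_3/2}\mathsf M_0(t)\mathbf w$ in (3.1), with $\mathsf M_0=(1+2t)^{\sigma_1/4}$. This gives
$$\mathbf w'=\Bigl[-i\sqrt{1+2t}\,\sigma_3+\frac{t}{(2+4t)\zeta}\,\sigma_1\Bigr]\mathbf w .$$
Define $H=O(t^2)$ by $H-tH'=\sqrt{1+2t}-1-t$. Then $\vartheta=\zeta+v\ln\zeta+\zeta H(t)$ satisfies $\vartheta'=\sqrt{1+2t}$.

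Look for an approximate solution $(W_0+W_1(t)/\zeta+W_2(t)/\zeta^2)e^{-i\vartheta\sigma_3}$ with $W_0=I$. The conditions are
$$i\sqrt{1+2t}\,[\sigma_3,W_{j+1}]=\Bigl(j+t\partial_t+\frac{t}{2+4t}\sigma_1\Bigr)W_j,\qquad j=0,1.$$
They determine the off-diagonal parts of $W_1$ and $W_2$ algebraically. The diagonal part of $W_1$ is found by inverting $1+t\partial_t$, and we take $W_2$ off-diagonal. All these functions are analytic at $t=0$, and the remainder in the equation is $O(\zeta^{-3})$.

In the right sector, consider the rays $\zeta+e^{\pm i\pi/4}\mathbb R_+$. Along them $\operatorname{Im}\vartheta$ is monotone for small $|t|$, and the remainder has integral $O(|\zeta|^{-2})$. The Volterra equations on these rays give two exact solutions that differ from the approximate columns by a relative error $O(\zeta^{-2})$. They are recessive in the upper and lower half-planes, so they are multiples of $\mathbf v_\pm$. The multiples are fixed by $X_{0,iv}\to I$. In the left sector we use the mirror images of the rays. This proves the lemma, with $\mathsf M_1=\mathsf M_0W_1$. ∎

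## References

1. G. Akemann, Higher genus correlators for the Hermitian matrix model with multiple cuts, *Nuclear Phys. B* 482 (1996).
2. A. Azimifard, Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds, arXiv:2608.15808.
3. B. C. Berndt, *Number Theory in the Spirit of Ramanujan*, AMS, 2006.
4. M. Bertola, S. Y. Lee and M. Y. Mo, Mesoscopic colonization in a spectral band, *J. Phys. A* 42 (2009).
5. G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, *J. Phys. A* 33 (2000).
6. A. Borodin and G. Olshanski, Infinite random matrices and ergodic measures, *Comm. Math. Phys.* 223 (2001).
7. T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, *J. Phys. A* 49 (2016).
8. T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, *Comm. Math. Phys.* 337 (2015); arXiv:1407.2910.
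9. T. Bothner, P. Deift, A. Its and I. Krasovsky, Part II of [8], *Oper. Theory Adv. Appl.* 259 (2017); arXiv:1512.02883.
10. T. Bothner, P. Deift, A. Its and I. Krasovsky, The sine process under the influence of a varying potential, *J. Math. Phys.* 59 (2018).
11. C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher–Hartwig singularities, *Int. Math. Res. Not.* (2019); arXiv:1706.03579.
12. D. Dai, L. Yao and Y. Zhai, Asymptotics of the confluent hypergeometric process with a varying external potential in the super-exponential region, arXiv:2403.16475.
13. D. Dai and Y. Zhai, Asymptotics of the deformed Fredholm determinant of the confluent hypergeometric kernel, *Stud. Appl. Math.* 149 (2022), 1032–1085.
14. P. Deift, A. Its and X. Zhou, A Riemann–Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, *Ann. of Math.* 146 (1997).
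15. P. Deift, I. Krasovsky and J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, *Int. Math. Res. Not.* (2011).
16. P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, *Comm. Pure Appl. Math.* 52 (1999).
17. F. J. Dyson, The Coulomb fluid and the fifth Painlevé transcendent, in *Chen Ning Yang: A Great Physicist of the Twentieth Century*, International Press, 1995.
18. D. Holcomb and B. Valkó, Large deviations for the Sine$_\beta$ and Sch$_\tau$ processes, *Probab. Theory Related Fields* 163 (2015).
19. D. Korotkin, Solution of matrix Riemann–Hilbert problems with quasi-permutation monodromy matrices, *Math. Ann.* 329 (2004).
20. A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, *Adv. Math.* 188 (2004).
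21. K. Miyahara and M. L. Yattselev, Transition asymptotics for the real solutions of the sinh-Gordon Painlevé III equation, arXiv:2606.28579.
22. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
23. S.-X. Xu, S.-Q. Zhao and Y.-Q. Zhao, On the Fredholm determinant of the confluent hypergeometric kernel with discontinuities, arXiv:2402.11214.
24. T. Xu, L. Zhang and Z. Zhao, Confluent hypergeometric kernel determinant on multiple large intervals, arXiv:2508.10463.
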